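\documentclass{article}
\usepackage[vmargin=1.18in,hmargin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[numbers]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\nulls}{\mathcal{H}^0}
\newcommand{\fdp}{\textnormal{FDP}}
\newcommand{\fdr}{\textnormal{FDR}}
\newcommand{\One}[1]{\mathbf{1}\{#1\}}
\newcommand{\Rb}{\bar R}
\newcommand{\ab}{\bar\alpha}

\title{CROCUS: a randomized algorithm for online control\\ of the false discovery rate on every time window}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An online false discovery rate (FDR) procedure tests a stream of hypotheses one at a time, and promises that the discoveries made since the start of the stream are mostly correct. This says little about any later period. After a run of easy discoveries, algorithms such as SAFFRON can have an FDR close to one on the next few tests (piggybacking). After a run of nulls, they can miss every signal (alpha-death). We present a randomized algorithm, ``CROCUS'', that removes both defects. For independent $p$-values, it controls the FDR at level $\alpha$ on every window of time. Under conditional super-uniformity alone, it guarantees that the next discovery after any stopping time is false with probability at most $\alpha$. On every sequence of $p$-values and every window ending by time $t$, its expected number of discoveries is at least $(1-12q/\alpha)S_q-3\log(2t)$, where $S_q$ is the number made by the offline Storey-BH procedure, with level and threshold cap $q$, on that window alone. The loss of order $q/\alpha$ and the logarithmic term are both unavoidable. A positive fraction of $S_q$ can be guaranteed exactly when $q<\alpha$. If windows may end at stopping times, this critical level falls to $(1+o(1))\alpha/\log(1/\alpha)$. Lastly, no deterministic procedure can combine the guarantee on individual discoveries with any positive fraction of the offline power.
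\end{abstract}

\section{Introduction}

Organizations that experiment continuously must act on each result before the next one is known. An online multiple testing procedure receives $p$-values $P_1,P_2,\dots$ and, on seeing $P_t$, decides irrevocably whether to reject the null hypothesis $H_t$. For a set $I$ of times, let $R(I)$ be the number of rejections, or discoveries, made in $I$, and let $V(I)$ be the number of these that are true nulls. The false discovery rate \cite{BH95} on $I$ is
\[
\fdr(I)=\E[\fdp(I)],\qquad \fdp(I)=\frac{V(I)}{R(I)\vee1}.
\]
The usual goal is $\fdr([t])\le\alpha$ for every initial segment $[t]=\{1,\dots,t\}$. This line of work began with the alpha-investing method of Foster and Stine \cite{FS08} and its generalization \cite{AR14}. It continued with LORD \cite{JM18}, LORD++ \cite{RYWJ17}, and the adaptive algorithms SAFFRON \cite{RZWJ18} and ADDIS \cite{TR19}. All of them spend an error budget, the alpha-wealth, on tests, and earn it back through discoveries.

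Initial segments are rarely the only sets of interest. A company that has been testing for five years wants to trust the discoveries of this quarter, and the usual guarantee does not let it. Suppose that SAFFRON sees a long run of non-null $p$-values equal to zero, followed by ten uniform nulls. It has by then earned so much wealth that it tests all ten at its maximal level, which is $1/2$ by default. Its FDR on those ten tests exceeds $0.999$. The opposite failure is just as easy to produce. A long run of nulls drives the test levels to zero, after which any number of $p$-values equal to $10^{-6}$ can pass without a discovery.

Ramdas et al.\ \cite{RYWJ17} called these phenomena \emph{piggybacking} and \emph{alpha-death}. They pull in opposite directions: to avoid the first an algorithm must give up wealth that it has earned, and to avoid the second it needs wealth when it has earned none. Existing remedies adopt an error metric with one chosen time scale \cite{RYWJ17,RKJC21,LHRWZ26}, assume that the truth is revealed after testing \cite{LHRWZ26}, or give up finite-sample control \cite{HZKW26}. Even on initial segments, comparisons with offline power have relied on a stochastic model for the signals \cite{CAC17,GSW23}.

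The natural target is more demanding. On \emph{every} window of consecutive times, one would like a single online procedure to be as valid, and nearly as powerful, as an offline analysis of that window alone. This paper shows that the target can be met up to a constant factor in the level and a logarithmic number of discoveries. The algorithm is called ``CROCUS'' (\underline{C}apped, \underline{R}andomized \underline{O}nline \underline{C}ontrol, \underline{U}niformly over \underline{S}egments). It needs no horizon, window length, spending sequence or feedback, and we prove three things about it.
\begin{itemize}
\item \emph{Validity} (Theorem~\ref{thm:valid}). Under independence, $\fdr(I)\le\alpha$ on every window $I$. If the nulls are only conditionally super-uniform, the false discoveries are still dominated by independent coin flips with bias $\alpha$.
\item \emph{Power} (Theorem~\ref{thm:power}). On every sequence and every window, CROCUS competes with the adaptive Storey-BH procedure \cite{STS04} run offline on that window. No model for the signals is assumed.
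\item \emph{Optimality} (Theorem~\ref{thm:frontier} and Proposition~\ref{prop:necessary}). We find the exact range of levels at which such competition is possible, and show that the form of the power guarantee cannot be improved.
\end{itemize}
To our knowledge, no earlier procedure, online or offline, has both the first and the second property.

Section~\ref{sec:derive} derives the algorithm and states its guarantees, and Section~\ref{sec:related} relates it to earlier work. Section~\ref{sec:limits} states the lower bounds. All proofs are in Section~\ref{sec:proofs}, and Section~\ref{sec:conclusion} lists what remains open.

\section{Deriving the CROCUS algorithm}\label{sec:derive}

A procedure may use auxiliary variables $U_1,U_2,\dots$, where $U_t$ is uniform on $(0,1)$ and independent of $P_t$ and the past taken together. Let $\F^t=\sigma(P_1,U_1,\dots,P_t,U_t)$, let $R_t$ indicate that $H_t$ is rejected, and let $\nulls$ be the set of true nulls. A \emph{window} is a finite set of consecutive times. The null $p$-values are \emph{conditionally super-uniform} if
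\begin{equation}\label{eq:cs}
\Pr\{P_t\le u\mid\F^{t-1}\}\le u\qquad\text{for all }t\in\nulls\text{ and }u\in[0,1].
\end{equation}
This holds when each test uses fresh data, even if the experiments are designed in the light of earlier results. It is the condition used for the modified FDR (mFDR) in \cite{RZWJ18}, except that we condition on the past $p$-values and not only on indicators. By \emph{independence} we mean the stronger assumption that each null $p$-value is super-uniform and independent of all the other $p$-values taken together, and that the $p$-values are independent of $(U_t)$.

\subsection{Alpha-wealth with a floor and a cap}

Suppose that $H_t$ is rejected with probability $\Rb_t=\phi_t(P_t)$, where $\phi_t:[0,1]\to[0,1]$ is non-increasing and determined by the past. This amounts to using a random test level with mean $\ab_t=\int_0^1\phi_t(p)\,dp$. Following SAFFRON, fix $\lambda\in(0,1)$, call $P_t$ a \emph{candidate} if $P_t\le\lambda$, and charge only for non-candidates:
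\[
D_t=\ab_t\,\frac{\One{P_t>\lambda}}{1-\lambda}.
\]
Under \eqref{eq:cs}, the charge pays for the chance of a false discovery:
\begin{equation}\label{eq:charge}
\E[\Rb_t\mid\F^{t-1}]\le\ab_t\le\E[D_t\mid\F^{t-1}]\qquad\text{for }t\in\nulls.
\end{equation}
We look for a wealth process $W_t$, determined by $P_1,\dots,P_{t-1}$, and a constant $r\in(0,\alpha)$ such that
\begin{equation}\label{eq:wealth}
r\le W_t\le\alpha\qquad\text{and}\qquad W_{t+1}\le W_t-D_t+r\Rb_t.
\end{equation}
This differs from SAFFRON's accounting in three ways. The cap $\alpha$ prevents piggybacking. The reward is paid for the \emph{probability} of a rejection, so small $p$-values rebuild the wealth even when they are not rejected; this is what cures alpha-death. Finally, the floor $r$ equals the reward, and this turns a bound on averages into a bound for each discovery.

The difficulty is to satisfy \eqref{eq:wealth} while testing at the right level, which is unknown and may change by orders of magnitude. We spread the wealth above the floor over a continuum of accounts. Account $x\in(0,1]$ tests at a level proportional to $x$ and gives up a fraction $x$ of its balance at each non-candidate. The point $x=0$ collects what has been spent.

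\subsection{The CROCUS algorithm}

The algorithm has parameters $\lambda\in(0,1)$, $\epsilon\in(0,1]$ and $a\in(0,1/\epsilon]$. The \emph{default} is $\lambda=1/2$ and $a=\epsilon=1$; other values are used only in Section~\ref{sec:limits}. Set
\[
\beta=e^\epsilon-1,\qquad r=\frac{\alpha}{1+5a/4},\qquad \delta_t=\frac1{4t(t+1)},\qquad s(x)=\min\Big\{\lambda,\ \frac{(1-\lambda)rx}{\beta}\Big\}.
\]
CROCUS maintains a probability measure $\mu_t$ on $[0,1]$, starting from the uniform distribution $\mu_1=\mathrm{Unif}$. At time $t$ it takes three steps.
\begin{enumerate}
\item \emph{Test.} Let $G_t(p)=\mu_t\{x>0:p\le s(x)\}$ be the mass of the accounts that would reject $p$, and put
\[
\phi_t(p)=a\log\big(1+\beta G_t(p)\big),\qquad Z_t=1+\beta G_t(P_t).
\]
Reject $H_t$ if $U_t\le\Rb_t=a\log Z_t$. Note that $\Rb_t\le a\epsilon\le1$.
\item \emph{Update.} If $P_t\le\lambda$, multiply the mass of each account $x>0$ with $P_t\le s(x)$ by $e^\epsilon$, and divide the whole measure by $Z_t$. If $P_t>\lambda$, move a fraction $x$ of the mass of each account $x$ to the point $0$. Call the resulting probability measure $\widetilde\mu_t$.
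\item \emph{Refresh.} Set $\mu_{t+1}=(1-\delta_t)\widetilde\mu_t+\delta_t\,\mathrm{Unif}$.
\end{enumerate}
The measures depend on the $p$-values only, and not on the variables $U_t$.

\begin{lemma}\label{lem:wealth}
The process $W_t=\alpha-ar\big(\mu_t\{0\}+\sum_{i<t}\delta_i\big)$ satisfies \eqref{eq:wealth} on every sequence of $p$-values.
\end{lemma}

\subsection{Error control on every window}

For $\theta\in(0,1)$, let $\xi_1,\xi_2,\dots$ be independent Bernoulli$(\theta)$ variables, and define
\[
\Gamma(\theta)=\E\Big[\sup_{k\ge1}\frac{\xi_1+\dots+\xi_k}{k}\Big].
\]
We show in Section~\ref{sec:pf-abc} that
\begin{equation}\label{eq:gamma}
\theta\log(1/\theta)\le\Gamma(\theta)\le\theta\big(1+\log(1/\theta)\big).
\end{equation}

\begin{theorem}\label{thm:valid}
Under conditional super-uniformity \eqref{eq:cs}, CROCUS has the following properties, where $\sigma\ge0$ is any finite stopping time.
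\begin{enumerate}
\item[(a)] Let $Y_k$ indicate that the $k$-th discovery after $\sigma$ occurs and is false. Then $\Pr\{Y_1=1\mid\F^\sigma\}\le\alpha$. More generally, for every coordinatewise non-decreasing $f$,
\[
\E[f(Y_1,\dots,Y_k)\mid\F^\sigma]\le\E[f(\xi_1,\dots,\xi_k)],\qquad \xi_i\text{ independent Bernoulli}(\alpha).
\]
\item[(b)] $\E\big[\sup_{t>\sigma}\fdp((\sigma,t])\mid\F^\sigma\big]\le\Gamma(\alpha)$.
\item[(c)] If $I=(\sigma,\sigma']$ for a bounded stopping time $\sigma'\ge\sigma$, then
\[
\E[V(I)]\le r\big(\E[R(I)]+5a/4\big)\le\alpha\big(\E[R(I)]\vee1\big).
\]
\end{enumerate}
Under independence, we also have:
\begin{enumerate}
\item[(d)] $\fdr(I)\le\alpha$ for every window $I$.
\end{enumerate}
\end{theorem}

Part (a) is a frequentist statement about individual discoveries, and needs no prior. It also covers windows chosen after seeing the data. By Hoeffding's inequality and a union bound over runs of consecutive discoveries, with probability at least $1-\zeta$ every window with $R(I)\ge1$ satisfies
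\[
\fdp(I)\le\alpha+\sqrt{\frac{\log(2n^3/\zeta)}{2R(I)}},
\]
where $n$ is the total number of discoveries made by the end of $I$.

The proof of Theorem~\ref{thm:valid} is unchanged if $\mathrm{Unif}$ is replaced by any other distribution on $(0,1]$. With a finite grid of accounts, each step takes time proportional to the size of the grid.

\subsection{Power on every window}

Write $N_I(\tau)=\#\{i\in I:P_i\le\tau\}$, and let $M_I$ be the number of non-candidates in $I$. Our benchmark is the number of discoveries of Storey-BH, run at level $q$ on the window $I$ with its threshold capped at $q\wedge\lambda$:
\[
S_q(I)=\max\Big\{N_I(\tau):\ 0\le\tau\le q\wedge\lambda,\ \ \tau\,\frac{M_I+1}{1-\lambda}\le q\,N_I(\tau)\Big\}.
\]
Some cap is needed, because FDR control on windows of length one already forces $\ab_t\le\alpha$. For $\lambda=1/2$, the benchmark is never smaller than the number of Benjamini-Hochberg discoveries at level $q/2$.

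Let $\Rb(I)=\sum_{i\in I}\Rb_i$. We always have $\E[R(I)]=\E[\Rb(I)]$. On a fixed sequence of $p$-values, $R(I)$ is a sum of independent Bernoulli variables with mean $\Rb(I)$, so it is also concentrated.

\begin{theorem}\label{thm:power}
On every sequence of $p$-values and every window $I\subseteq[t]$, CROCUS satisfies the following.
\begin{enumerate}
\item[(a)] For every $\tau\in[0,\lambda]$ such that $x_\tau=\beta\tau/((1-\lambda)r)$ is less than one,
\[
\Rb(I)\ge a\epsilon N_I(\tau)+a(M_I+1)\log(1-x_\tau)-3a\log(2t).
\]
\item[(b)] Let $y=\beta q/(\epsilon r)$, and suppose that $\epsilon y<1-\lambda$. Then
\[
\Rb(I)\ge a\epsilon\Big(1-\frac{(1-\lambda)y}{1-\lambda-\epsilon y}\Big)S_q(I)-3a\log(2t).
\]
\item[(c)] With the default parameters, for every $q\in(0,1)$,
\[
\Rb(I)\ge\Big(1-\frac{12q}{\alpha}\Big)S_q(I)-3\log(2t).
\]
\end{enumerate}
\end{theorem}

With the default parameters $y\approx3.87\,q/\alpha$, so the constant $12$ improves to about $3.87$ when $q/\alpha$ is small. The bounds can be added over any partition of the stream, with a different threshold on each piece. Thus CROCUS also competes with an analyst who knows where the character of the stream changes.

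For sparse Gaussian signals, a constant factor in the level costs nothing asymptotically. Let $\Phi$ be the standard normal distribution function.

\begin{corollary}\label{cor:gauss}
Let the $P_i$ be two-sided $p$-values for independent normal observations with unit variance. Suppose that a window $I\subseteq[t]$ of length $n$ contains $k$ non-nulls, in arbitrary positions, whose means are at least $\sqrt{2\log(n/k)}+b$ in absolute value. Fix $b\in\mathbb R$, and let $n/k\to\infty$ and $k/\log(2t)\to\infty$. Whatever the means outside $I$, default CROCUS has $\fdr(I)\le\alpha$, and the expected fraction of the $k$ non-nulls that it misses is at most $1-\Phi(b)+\alpha+o(1)$.
\end{corollary}

Abraham, Castillo and Roquain \cite{ACR24} proved that, for offline procedures that know $I$ and $k$, the minimax value of the FDR plus the expected fraction missed is $1-\Phi(b)+o(1)$. So one online algorithm comes within $2\alpha$ of the sharp offline risk on all such windows.

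\section{Relationship to other procedures}\label{sec:related}

\subsection{SAFFRON and other alpha-investing rules}

The charge $D_t$ is taken from SAFFRON \cite{RZWJ18}, as is the device of replacing a null $p$-value by one in the proof of Theorem~\ref{thm:valid}(d). The FDR proofs in \cite{JM18,RYWJ17,RZWJ18} require each test level to be monotone in the past outcomes. The levels of CROCUS are not monotone, because a small $p$-value takes mass away from some accounts. We show instead that the \emph{sum} of the rejection probabilities over a window is monotone (Lemma~\ref{lem:mono}).

The version of LORD that remembers only its latest discovery \cite{JM18} has the property in Theorem~\ref{thm:valid}(a), but Proposition~\ref{prop:necessary}(b) shows that it cannot have a power guarantee like Theorem~\ref{thm:power}. The supremum criterion in Theorem~\ref{thm:valid}(b) was introduced, for initial segments, by Xu and Ramdas \cite{XR22}. They later used randomized levels to gain power under arbitrary dependence \cite{XR24}.

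\subsection{Local error rates and remedies for alpha-death}

The decaying-memory FDR of \cite{RYWJ17} discounts old discoveries at one chosen rate. Rebjock et al.\ \cite{RKJC21} keep the levels away from zero by controlling a smoothed version of it. Exponential weights are mixtures of windows, so Theorem~\ref{thm:valid}(c) bounds the mFDR analogue of this metric for all decay rates at once.

Lu et al.\ \cite{LHRWZ26} study the FDP on a moving window of one chosen length. They allow arbitrary streams, but the truth must be revealed after each rejection, and their finite-sample guarantee concerns a time average. Hao et al.\ \cite{HZKW26} show that deterministic rules with summable levels miss a linear number of signals after a long null phase. Their random perturbation reduces the regret by order $\sqrt t$ and gives up finite-sample FDR control. Boundary error rates \cite{SXF24,ZZZR26} concern the least significant discoveries, whereas Theorem~\ref{thm:valid}(a) concerns each discovery in order of arrival.

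\subsection{Offline testing on subsets}

FDR control on a list does not pass to its sublists, a weakness stressed by Finner and Roters \cite{FR01}. Running CROCUS along an ordered list, such as positions on a chromosome, gives FDR control on every interval. The groups in any hierarchy can be arranged as intervals. Hence the FDR is also controlled within every node of a tree, at a cost in level that does not depend on its depth. For small $\tau$, the bound in Theorem~\ref{thm:power}(a) is a count minus a linear penalty, which is the objective of the offline support line procedure \cite{SXF24}.

\subsection{Prediction with expert advice}

The update and refresh steps are a form of exponential weighting \cite{Vovk90} with fixed share \cite{HW98}, and the proof of Theorem~\ref{thm:power}(a) follows the usual analysis of regret on intervals \cite{AKCV16,DGS15}. A regret bound alone would allow the algorithm to overspend by an amount that grows with $t$. Error control needs the overspending on every window to stay below a constant, a requirement similar to prediction without loss \cite{KP11}. Here it is enforced by sending spent mass to the point $0$.

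\section{Limits on power}\label{sec:limits}

In this section $\lambda=1/2$, and a procedure is any rule that computes $R_t$ from $P_1,U_1,\dots,P_t,U_t$. Call a procedure \emph{$\rho$-competitive at level $q$} if, for every $\zeta>0$,
\[
\Pr\{R(I)<\rho S_q(I)-\zeta t\}\longrightarrow0\qquad\text{as }t\to\infty,
\]
uniformly over fixed sequences of $p$-values and windows $I\subseteq[t]$. We ask for high probability in order to exclude the rule that rejects everything with probability $\alpha$ and nothing otherwise. By Chebyshev's inequality, CROCUS is competitive with the fractions in Theorem~\ref{thm:power}.

Consider the supremum of the achievable $\rho\in[0,1]$ under each of three requirements:
\begin{itemize}
\item $\rho_{\rm FDR}(q)$: under independence, $\fdr(I)\le\alpha$ on every window;
\item $\rho_{\rm sup}(q)$: under \eqref{eq:cs}, $\E[\sup_{t>\sigma}\fdp((\sigma,t])]\le\alpha$ for every finite stopping time $\sigma$;
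\item $\rho_{\rm mFDR}(q)$: for some finite offset $\eta$, under \eqref{eq:cs}, $\E[V(I)]\le\alpha(\E[R(I)]+\eta)$ on every window.
\end{itemize}
Let $\theta_\alpha=\sup\{\theta:\Gamma(\theta)\le\alpha\}$. By \eqref{eq:gamma}, $\theta_\alpha=(1+o(1))\alpha/\log(1/\alpha)$ as $\alpha\to0$.

\begin{theorem}\label{thm:frontier}
For all $\alpha,q\in(0,1)$:
\begin{enumerate}
\item[(a)] $\rho_{\rm FDR}(q)>0$ if and only if $q<\alpha$, and $1-12q/\alpha\le\rho_{\rm FDR}(q)\le(1-q/\alpha)_+$;
\item[(b)] $\rho_{\rm sup}(q)>0$ if and only if $q<\theta_\alpha$, and $1-12q/\theta_\alpha\le\rho_{\rm sup}(q)\le(1-q/\theta_\alpha)_+$;
\item[(c)] $\rho_{\rm mFDR}(q)=(1-q/\alpha)_+$.
\end{enumerate}
The lower bounds come from CROCUS. The upper bounds hold even if error control is required only on initial segments and only for independent $p$-values.
\end{theorem}

Thus protecting every window, and not just the initial segments, does not change the critical level. The proof also shows that the critical level is $(1+o(1))\alpha/\log(1/\alpha)$ if the supremum in (b) is replaced by the FDP at bounded stopping times. The remaining features of CROCUS are necessary as well.

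\begin{proposition}\label{prop:necessary}
Let $\tau=q\wedge\lambda$.
\begin{enumerate}
\item[(a)] \emph{(The logarithmic term.)} Suppose that a procedure controls the FDR on initial segments under independence. For each $k\ge2$, put $t=k\lceil\tau^{-2k}\rceil$. There are independent $p$-values and a window $I\subseteq[t]$ such that $S_q(I)=k$ surely, while $\Pr\{R(I)\ge1\}\le\alpha+\tau^k$.
\item[(b)] \emph{(Randomization.)} Suppose that the first discovery of a deterministic procedure is false with probability at most $\alpha$ under independence. Then it makes no discovery at all on some infinite sequence in which all but at most $\log(1-\alpha)/\log(1-\tau)$ of the $p$-values equal $\tau$.
\item[(c)] \emph{(A loss on stationary streams.)} Let the hypotheses be independently null with probability $\pi_0\in(0,1)$. Let the null $p$-values be uniform, and let the non-null ones have a common density that is bounded away from zero on $[0,\tau]$. There is $c>0$ such that any procedure controlling the FDR on every window under independence misses, in expectation, at least $ct-O(1)$ of the non-nulls in $[t]$ whose $p$-values are at most $\tau$.
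\end{enumerate}
\end{proposition}

In part (a), $k$ is of order $\log t$. Part (b) applies to LORD, to SAFFRON, and to every deterministic procedure that controls the FDR at stopping times. Part (c) shows that control on every window is not entirely free: it rules out behaving like a fixed threshold in the long run.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Lemma~\ref{lem:wealth}}

Write $Q_t=\mu_t\{0\}$ and $X_t=\int x\,\mu_t(dx)$. Since $0\le Q_t\le1$ and $\sum_i\delta_i=1/4$, we have $r=\alpha-5ar/4\le W_t\le\alpha$. A non-candidate has $Z_t=1$, because $s(x)\le\lambda$. So in both cases of the update,
\[
\widetilde\mu_t\{0\}=Q_t/Z_t+X_t\One{P_t>\lambda}.
\]
Moreover $Q_{t+1}\ge\widetilde\mu_t\{0\}-\delta_t$. Hence
\[
W_{t+1}-W_t\le arQ_t(1-1/Z_t)-arX_t\One{P_t>\lambda}.
\]
The first term is at most $ar\log Z_t=r\Rb_t$. For the second, $\log(1+z)\le z$ gives
\[
\ab_t\le a\beta\int_0^1G_t(p)\,dp=a\beta\int s(x)\,\mu_t(dx)\le(1-\lambda)arX_t,
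\]
so that $arX_t\One{P_t>\lambda}\ge D_t$. This proves \eqref{eq:wealth}.\qed

\medskip
Summing \eqref{eq:wealth} over a window, and using $\alpha-r=5ar/4$, we obtain the pathwise bound
\begin{equation}\label{eq:budget}
\sum_{i\in I}D_i\le r\big(\Rb(I)+5a/4\big)\qquad\text{for every window }I.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:valid}(a)--(c)}\label{sec:pf-abc}

Fix $n\ge0$, and let $T$ be the time of the first discovery after $n$. For $t\ge n$, define
\[
L_t=W_{t+1}\One{T>t}+\One{T\le t,\ T\in\nulls}.
\]
Let $t>n$. On $\{T<t\}$ we have $L_t=L_{t-1}$. On $\{T\ge t\}$ we have $L_{t-1}=W_t$, and averaging over $U_t$ gives
\begin{align*}
\E[L_t\mid\F^{t-1},P_t]&=(1-\Rb_t)W_{t+1}+\Rb_t\One{t\in\nulls}\\
&\le W_{t+1}-r\Rb_t+\Rb_t\One{t\in\nulls}\\
&\le W_t-D_t+\Rb_t\One{t\in\nulls}.
\end{align*}
The first inequality uses the floor $W_{t+1}\ge r$, and the second uses the recursion in \eqref{eq:wealth}. By \eqref{eq:charge} for nulls, and $D_t\ge0$ for non-nulls, $(L_t)$ is a supermartingale. Therefore
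\[
\Pr\{T\le t,\ T\in\nulls\mid\F^n\}\le L_n=W_{n+1}\le\alpha.
\]
Letting $t\to\infty$ and decomposing over the events $\{\sigma=n\}$ proves the first claim of (a).

Let $T_0=\sigma$, and let $T_k\le\infty$ be the time of the $k$-th discovery after $\sigma$. The first claim gives $\Pr\{Y_k=1\mid\F^{T_{k-1}}\}\le\alpha$; on $\{T_{k-1}=\infty\}$ we simply have $Y_k=0$. Thus
\[
\E[f(Y_1,\dots,Y_k)\mid\F^{T_{k-1}}]\le(1-\alpha)f(Y_1,\dots,Y_{k-1},0)+\alpha f(Y_1,\dots,Y_{k-1},1).
\]
The right side is non-decreasing in $Y_1,\dots,Y_{k-1}$, so induction on $k$ completes (a).

Each $\fdp((\sigma,t])$ is either zero or of the form $(Y_1+\dots+Y_k)/k$. Part (b) now follows from (a) and monotone convergence.

For (c), the event $\{i\in I\}$ belongs to $\F^{i-1}$. By \eqref{eq:charge} and \eqref{eq:budget},
\[
\E[V(I)]=\E\sum_{i\in I\cap\nulls}\Rb_i\le\E\sum_{i\in I}D_i\le r\big(\E[R(I)]+5a/4\big).
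\]
The second inequality in (c) follows from $r(1+5a/4)=\alpha$.\qed

\medskip
We also verify \eqref{eq:gamma}. The averages of the $\xi_i$ form a reverse martingale, so their supremum exceeds $z$ with probability at most $\min\{1,\theta/z\}$. Integrating over $z\in(0,1)$ gives the upper bound. Evaluating the average at the first success gives
\begin{equation}\label{eq:first}
\Gamma(\theta)\ge\sum_{k\ge1}\frac{\theta(1-\theta)^{k-1}}{k}=\frac{\theta\log(1/\theta)}{1-\theta}\ge\theta\log(1/\theta).
\end{equation}

\subsection{An aggregate monotonicity lemma}

\begin{lemma}\label{lem:mono}
Let $I$ be a window and $j\in I$. Let $\Rb^{j}(I)$ be the value of $\Rb(I)$ when $P_j$ is replaced by one and all other $p$-values are kept. Then $\Rb(I)\ge\Rb^j(I)$, with equality if $P_j>\lambda$.
\end{lemma}

\begin{proof}
Define linear operators on bounded measurable functions $f:[0,1]\to\mathbb R$ by
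\[
(A_pf)(x)=\begin{cases}\big(1+\beta\One{x>0,\ p\le s(x)}\big)f(x),&p\le\lambda,\\ (1-x)f(x)+xf(0),&p>\lambda,\end{cases}
\qquad B_if=(1-\delta_i)f+\delta_i\int_0^1f(x)\,dx.
\]
The update and refresh steps say that $Z_i\int f\,d\mu_{i+1}=\int A_{P_i}B_if\,d\mu_i$. For $I=\{t_0,\dots,t_1\}$, iterating this identity with $f\equiv1$ gives
\begin{equation}\label{eq:product}
\exp\big(\Rb(I)/a\big)=\prod_{i\in I}Z_i=\int A_{P_{t_0}}B_{t_0}\cdots A_{P_{t_1}}B_{t_1}1\ d\mu_{t_0}.
\end{equation}
The measure $\mu_{t_0}$ does not depend on $P_j$. All the operators preserve the pointwise order, and they map the cone
\[
\mathcal K=\{f:\ f(x)\ge f(0)\ge0\text{ for all }x\}
\]
into itself. In particular, $A_{P_j}$ acts in \eqref{eq:product} on some $f\in\mathcal K$ that does not depend on $P_j$. If $P_j\le\lambda$, then $A_{P_j}f\ge f\ge A_1f$. If $P_j>\lambda$, then $A_{P_j}=A_1$. Applying the remaining operators and integrating proves the lemma.
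\end{proof}

\subsection{Proof of Theorem~\ref{thm:valid}(d)}

For $w\ge0$, let $h(w)=\int_0^1e^{-wz}dz=(1-e^{-w})/w$, a decreasing function with $h(0)=1$. If $B$ is a sum of independent Bernoulli variables with $\E[B]=w$, then
\[
\E\frac1{1+B}=\int_0^1\E\big[(1-z)^B\big]\,dz\le h(w).
\]
Given the $p$-values, the $R_i$ are independent Bernoulli$(\Rb_i)$ variables. Put $H(v)=h((v-a\epsilon)_+)$. For $j\in I$, Lemma~\ref{lem:mono} and $\Rb_j\le a\epsilon$ give
\[
\E\Big[\frac{R_j}{R(I)\vee1}\ \Big|\ P_1,P_2,\dots\Big]\le\Rb_j\,h\big(\Rb(I)-\Rb_j\big)\le\Rb_j\,H\big(\Rb^j(I)\big).
\]
Now let $j$ be null. The function $\phi_j$ and the variable $\Rb^j(I)$ are determined by the other $p$-values, which are independent of $P_j$. Integrating over $P_j$ as in \eqref{eq:charge},
\[
\E\big[\Rb_jH(\Rb^j(I))\big]\le\E\big[\ab_jH(\Rb^j(I))\big]\le\E\big[D_jH(\Rb^j(I))\big]=\E\big[D_jH(\Rb(I))\big].
\]
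The equality holds because $D_j=0$ unless $P_j>\lambda$. Summing over the nulls in $I$ and using \eqref{eq:budget},
\[
\fdr(I)\le r\,\E\big[(\Rb(I)+5a/4)\,H(\Rb(I))\big].
\]
Since $r(1+5a/4)=\alpha$, it remains to show that $(v+5a/4)H(v)\le1+5a/4$ for all $v\ge0$.

For $v\le a\epsilon$ this is clear, as $a\epsilon\le1$. Otherwise write $v=a\epsilon+w$. Convexity of the exponential gives $h(w)\le(1+e^{-w})/2$, that is, $h(w)\le e^{-w}+1-h(w)$. Because $a\epsilon\le\min\{1,5a/4\}$, it follows that
\[
a\epsilon\,h(w)\le e^{-w}+\tfrac{5a}4\big(1-h(w)\big).
\]
Hence $(v+\tfrac{5a}4)H(v)=1-e^{-w}+a\epsilon\,h(w)+\tfrac{5a}4h(w)\le1+\tfrac{5a}4$, as required.\qed

\subsection{Proof of Theorem~\ref{thm:power} and Corollary~\ref{cor:gauss}}

Let $I=\{t_0,\dots,t_1\}$, and let $g_i$ be the density of $\mu_i$ on $(0,1]$. Let $\underline g=1$ if $t_0=1$, and $\underline g=1/(4t^2)$ otherwise. The refresh step ensures that $g_{t_0}\ge\underline g$.

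Every account $x>x_\tau$ has $s(x)\ge\tau$. Apart from the division by $Z_i$, the update multiplies its mass by $e^\epsilon$ if $P_i\le\tau$, by at least one if $\tau<P_i\le\lambda$, and by $1-x$ if $P_i>\lambda$. Also $\prod_i(1-\delta_i)\ge3/4$. Therefore
\[
1\ge\int_{x_\tau}^1g_{t_1+1}(x)\,dx\ge\frac{3\underline g\,e^{\epsilon N_I(\tau)}}{4\prod_{i\in I}Z_i}\int_{x_\tau}^1(1-x)^{M_I}dx=\frac{3\underline g\,e^{\epsilon N_I(\tau)}(1-x_\tau)^{M_I+1}}{4(M_I+1)\prod_{i\in I}Z_i}.
\]
We have $M_I+1\le t$ if $t_0\ge2$, and $M_I+1\le t+1$ if $t_0=1$. In both cases $4(M_I+1)/(3\underline g)\le8t^3$. Taking logarithms and multiplying by $a$ proves (a).

For (b), let $\tau$ attain the maximum in the definition of $S_q(I)$. Then
\[
(M_I+1)x_\tau\le\epsilon y\,S_q(I),\qquad x_\tau\le\frac{\epsilon y}{1-\lambda}<1.
\]
Insert these bounds and $\log(1-x)\ge-x/(1-x)$ into (a).

For (c), the default parameters give $y=\frac94(e-1)q/\alpha\le4q/\alpha$. If $y\le1/3$, the fraction in (b) is $(1-3y)/(1-2y)\ge1-3y\ge1-12q/\alpha$. If $y>1/3$, the right side of (c) is negative.\qed

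\medskip
For Corollary~\ref{cor:gauss}, put $z=\sqrt{2\log(n/k)}$ and $\tau=2\Phi(-z)$. Then $\tau\le e^{-z^2/2}/z=o(k/n)$, and each non-null in $I$ has $P_i\le\tau$ with probability at least $\Phi(b)$. By Theorem~\ref{thm:power}(a),
\[
\E[R(I)]\ge k\Phi(b)-O(n\tau)-3\log(2t)=k\big(\Phi(b)-o(1)\big).
\]
By Theorem~\ref{thm:valid}(c), the expected number of true discoveries in $I$ is at least $(1-\alpha)\E[R(I)]-\alpha$. The FDR bound is Theorem~\ref{thm:valid}(d).\qed

\subsection{Proof of Theorem~\ref{thm:frontier}}

\paragraph{Lower bounds.} In (a), the bound $1-12q/\alpha$ follows from Theorems~\ref{thm:valid}(d) and~\ref{thm:power}(c). For positivity, take $a=\epsilon\to0$. Then $y\to q/\alpha$, so the fraction in Theorem~\ref{thm:power}(b) is positive for small $\epsilon$ whenever $q<\alpha$.

For (b), let $\Gamma_n$ be defined like $\Gamma$ with the supremum restricted to $k\le n$. Each $\Gamma_n$ is continuous and non-decreasing, and $\Gamma_n\uparrow\Gamma$. Hence $\Gamma(\theta_\alpha)\le\alpha$. Run CROCUS at level $\theta_\alpha$, apply Theorem~\ref{thm:valid}(b), and argue as for (a).

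For (c), take $a=1/\epsilon$ and use the nominal level $\alpha(1+5a/4)$, so that $r=\alpha$. The proofs of Lemma~\ref{lem:wealth}, Theorem~\ref{thm:valid}(c) and Theorem~\ref{thm:power} do not need the nominal level to be less than one. The requirement holds with $\eta=5a/4$, and the fraction in Theorem~\ref{thm:power}(b) tends to $1-q/\alpha$ as $\epsilon\to0$.

\paragraph{Upper bounds.} Fix $\ell\in(\alpha,1)$ in cases (a) and (c), and $\ell\in(\theta_\alpha,1)$ in case (b). Let $\tau=q\wedge\lambda$, and choose $\pi_0\in(0,1)$ with $\pi_0\tau/(\pi_0\tau+1-\pi_0)=\ell$. Let each of the first $T$ hypotheses be independently null with probability $\pi_0$. Null $p$-values are uniform on $[0,1]$, and non-null ones are uniform on $[0,\tau]$. The error guarantee holds for each realization of $\nulls$, and hence on average.

Given the $p$-values and the $U_i$, the hypotheses are independently null, each with probability at least $\ell$. We claim that there are $n$ and $c>0$, not depending on $T$, such that
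\begin{equation}\label{eq:few}
\Pr\{R([T])<n\}\ge c.
\end{equation}
\begin{itemize}
\item In case (a), $\alpha\ge\fdr([T])\ge\ell\Pr\{R([T])\ge1\}$, so we may take $n=1$.
\item In case (b), choose $n$ with $\Gamma_n(\ell)>\alpha$. Considering the first $n$ discoveries gives $\alpha\ge\Gamma_n(\ell)\Pr\{R([T])\ge n\}$.
\item In case (c), $\ell\,\E[R([T])]\le\E[V([T])]\le\alpha(\E[R([T])]+\eta)$. So $\E[R([T])]$ is bounded, and Markov's inequality applies.
\end{itemize}

Now fix $\gamma>0$, and append $k=\lceil T\{\pi_0\tau(1/q-1/\ell)_++\gamma\}\rceil$ non-null $p$-values equal to zero. For $I=[T+k]$, the law of large numbers gives
\[
\frac{N_I(\tau)}T\to\pi_0\tau\max\Big\{\frac1q,\frac1\ell\Big\}+\gamma,\qquad\frac{M_I+1}{(1-\lambda)T}\to\pi_0.
\]
So with probability tending to one, the threshold $\tau$ is feasible in the definition of $S_q(I)$, and $S_q(I)\ge N_I(\tau)$. On the event in \eqref{eq:few} we have $R(I)\le n+k$. Letting $T\to\infty$ and then $\zeta\to0$, a $\rho$-competitive procedure must satisfy
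\[
\rho\Big(\pi_0\tau\max\Big\{\frac1q,\frac1\ell\Big\}+\gamma\Big)\le\pi_0\tau\Big(\frac1q-\frac1\ell\Big)_++\gamma.
\]
Letting $\gamma\to0$ gives $\rho\le(1-q/\ell)_+$. Finally, let $\ell$ decrease to $\alpha$ or $\theta_\alpha$.\qed

\medskip
Suppose that only the FDP at bounded stopping times is controlled. Since $\nulls$ is a fixed set, we may stop at the first false discovery or at time $T$, whichever comes first. By the series in \eqref{eq:first}, the claim \eqref{eq:few} then holds whenever $\ell\log(1/\ell)>\alpha$. Together with the lower bound in (b), this gives the asymptotic critical level stated after the theorem.

\subsection{Proof of Proposition~\ref{prop:necessary}}

\paragraph{(a)} We use a change of measure familiar from change-point detection \cite{Lai98}. Split $[t]$ into $J=\lceil\tau^{-2k}\rceil$ windows $I_1,\dots,I_J$ of length $k$, and let $E_j$ be the event that the first discovery falls in $I_j$. Under $\Pr_0$, all hypotheses are null with uniform $p$-values, so $\sum_j\Pr_0(E_j)\le\alpha$. Under $\Pr_j$, the hypotheses in $I_j$ are instead non-null, with $p$-values uniform on $[0,\tau]$. Then $S_q(I_j)=k$, since $2\tau\le qk$.

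The density of $\Pr_j$ with respect to $\Pr_0$ is at most $\tau^{-k}$. So some $j$ has $\Pr_j(E_j)\le\alpha\tau^{-k}/J\le\tau^k$. A discovery before $I_j$ has probability at most $\alpha$. Hence $\Pr_j\{R(I_j)\ge1\}\le\alpha+\tau^k$.

\paragraph{(b)} Define a sequence recursively. Put $p_t=1$ if the procedure would reject $H_t$ on the input $p_1,\dots,p_{t-1},\tau$, and put $p_t=\tau$ otherwise. Let $\nulls=\{t:p_t=1\}$, and let every non-null $p$-value equal $\tau$.

First let all null $p$-values equal one, so that the procedure sees $(p_t)$. By construction, any discovery is false. As $\alpha<1$, there is none.

Next let each null $p$-value independently equal $\tau$ with probability $\tau$, and one otherwise. This law is super-uniform. The first null that equals $\tau$ is rejected, and it is the first discovery. So $1-(1-\tau)^m\le\alpha$ for every integer $m\le|\nulls|$, which is the claimed bound.

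\paragraph{(c)} Choose $L$ with $(1-\tau)^L\le(1-\alpha)/2$, and consider a window of length $L$. With probability $\pi_0^L$, all its hypotheses are null. Given this event, the window contains no discovery with probability at least $1-\alpha$, and it contains a $p$-value at most $\tau$ with probability at least $(1+\alpha)/2$. Both happen with probability at least $(1-\alpha)/2$.

The expected number of unrejected $p$-values in $[t]$ that are at most $\tau$ is therefore at least $\lfloor t/L\rfloor\pi_0^L(1-\alpha)/2$. Given all the $p$-values and the $U_i$, each of these is non-null with a probability bounded away from zero, by the assumption on the density.\qed

\section{Conclusion}\label{sec:conclusion}

Online error control can be made local in time. CROCUS controls the FDR on every window, bounds the error probability of each discovery, and competes on every window with an offline procedure that sees that window in advance. The method confines the alpha-wealth to a fixed interval, and rewards the probability of a rejection in place of the rejection itself.

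Several questions remain. The critical levels in Theorem~\ref{thm:frontier} are exact, as is the mFDR frontier, but for the FDR the leading constant in the loss $q/\alpha$ is only located between $1$ and about $3.87$. We have not studied the algorithm empirically. On short or stationary streams, where only the cumulative FDR matters, SAFFRON may well make more discoveries. Finally, it would be useful to know which families of sets other than intervals admit simultaneous FDR control at a constant cost in level.

\end{document}
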